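\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\intP}{\mathrm{int}P}
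\newcommand{\Mrel}{\mathbb{M}^{\mathrm{rel}}_P}

\begin{document}
\title{Random Test Functions, Extremal Metrics and the Calabi Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q15, 14M25, 53E30, 60F10, 60K35}

\begin{abstract}
Li, Sheng and Yao used secondary polytopes to recover Sz\'ekelyhidi's optimal
test function, which is the direction of escape of the toric Calabi flow. We
show that polyhedral data of the same kind determine the K-energy, the extremal
metric and the whole flow, once the interior lattice points are replaced by
random points. The nonlinear part of the K-energy is the entropy of piecewise
affine test functions. If an extremal metric exists, then almost every test
function with bounded Donaldson--Futaki invariant is close to its symplectic
potential. Otherwise almost all of them escape to infinity. Independent
Brownian motions, reflected so as to stay in convex position, converge to the
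Calabi flow for all time, in every dimension $n\ge2$ and with no stability
assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with a problem about finitely many linear inequalities. Let
$P\subset\R^n$, $n\ge2$, be a lattice polytope of volume $V>0$. Mark the points
of $k^{-1}\Z^n$ on its boundary, and scatter about $Vk^n$ more points at random
inside. Give each marked point a height, so that the heights are the values of
a convex function. What does a typical choice look like? What happens if the
heights move as independent Brownian motions, reflected whenever convexity is
about to fail?

No differential equation appears in these questions. We will see that the
answers are Calabi's extremal metric and the Calabi flow of the toric variety
defined by $P$.

To be precise, let $\Pi_k$ be a Poisson process on $\R^n$ of intensity $k^n$,
with any coupling between different $k$. The set of \emph{nodes} is
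\[
A_k=(\Pi_k\cap\intP)\cup(k^{-1}\Z^n\cap\partial P).
\]
Let $\cC(A_k)\subset\R^{A_k}$ be the polyhedral cone of restrictions of convex
functions. It is the part of the secondary fan \cite{GKZ94} formed by the
regular triangulations that use every node. Each $f\in\cC(A_k)$ extends to a
piecewise affine test function, its convex envelope $f^\vee$. We put
\[
\langle f,g\rangle_k=\frac1{k^n}\sum_{A_k}fg,\quad
\|f\|_k^2=\langle f,f\rangle_k,\quad
|f|_k=\frac1{k^n}\sum_{A_k}|f|,\quad
\cB_k(f)=\frac1{k^{n-1}}\sum_{A_k\cap\partial P}f .
\]
``Almost surely'' always refers to the sequence $(\Pi_k)$.

\subsection*{Toric K\"ahler geometry}

If $P$ is Delzant, it defines a polarized manifold $(X,L)$. Invariant K\"ahler
metrics in $c_1(L)$ correspond to symplectic potentials $u$ on $P$, with scalar
curvature $S(u)=-\sum\partial_i\partial_ju^{ij}$ \cite{Abr98}. By Donaldson
\cite{Don02}, the K-energy is, up to a linear term,
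\begin{equation}\label{eq:M}
\cM(u)=\cB(u)-\cH(u),\qquad \cB(u)=\int_{\partial P}u\dd\sigma,\quad
\cH(u)=\int_P\log\det D^2u\dd x .
\end{equation}
Here $\mathrm d\sigma$ is the lattice measure on the facets. Let $\cA$ be the
space of affine functions. The relative Donaldson--Futaki invariant is
$\Mrel(u)=\cB(u)-\int_P\ell_Pu$, where $\ell_P\in\cA$ is chosen so that $\Mrel$
vanishes on $\cA$. A metric is extremal when $S(u)=\ell_P$.

The Calabi flow $\dot u=-S(u)$ is the $L^2$ gradient flow of $\cM$. It stays
smooth on surfaces, but it can become singular in high dimensions; see
\cite{CLWZ26} and the references there. For any lattice polytope, $\cM$ extends
to a convex lower semicontinuous functional on $L^2(P)$. Its gradient flow
exists for all time and continues the smooth flow (\S\ref{sec:weak}). We call it
the \emph{weak Calabi flow}, as in \cite{Str14,BDL17}.

\subsection*{Quantization by secondary polytopes}

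Sz\'ekelyhidi \cite{Sze08} showed that the velocity of an immortal smooth toric
Calabi flow tends to $-\Theta_P$, where $\Theta_P$ is his optimal test function.
Li, Sheng and Yao \cite{LSY26} proved that $\Theta_P$ is continuous on $P$ and
that $-\Theta_P$ minimizes
\[
\Psi(u)=\cB(u)+\tfrac12\|u\|_{L^2}^2
\]
among convex functions. For Delzant $P$ they obtained it as a limit of rescaled
least norm points of the secondary polytopes of $P\cap k^{-1}\Z^n$. The
resulting subdivisions are studied further in \cite{Yot26}.

These results involve only the linear term $\cB$ of (\ref{eq:M}), as one
expects: test functions are non-Archimedean objects, and they record the slope
of the K-energy at infinity. The metric itself depends on $\cH$. Our main point
is that $\cH$ appears when one measures \emph{how many} test functions there
are.

\subsection*{The K-energy as an entropy}

For a convex function $u$, we define $\cH(u)$ using the absolutely continuous
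part of the Hessian. Let $\cS$ be the set of functions that are smooth with
positive definite Hessian on a neighborhood of $P$.

\begin{thm}[entropy of test functions, \S\ref{sec:entropy}]\label{thm:entropy}
There is a constant $c_n$, depending only on $n$, with the following property.
Let $m_k=\prod_{a\in A_k}k^2e^{-c_n}\dd f(a)$ and $T_k=nk^{-n}$. Almost surely
the following hold.

\textup{(1)} Let $E_k\subset\cC(A_k)$ be Borel sets on which $|\cdot|_k$ is
uniformly bounded. Let $E$ be the set of subsequential limits of $f_k^\vee$,
$f_k\in E_k$, for locally uniform convergence on $\intP$. Then
\[
\limsup_kT_k\log m_k(E_k)\le\max_E\cH\qquad(\max\emptyset=-\infty).
\]

\textup{(2)} For $v\in\cS$ and $t<\cH(v)$ there is $C$ such that
\[
\liminf_kT_k\log m_k\bigl\{f\in\cC(A_k):\max|f-v|\le Ck^{-2}\bigr\}\ge t .
\]
\end{thm}

The formula is exact for a reason of symmetry. Convexity and the law of $\Pi_k$
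are both invariant under $\mathrm{SL}_n(\R)$, so the local entropy can depend
only on $\det D^2u$. Homogeneity then forces the logarithm. A lattice lacks this
symmetry, and the formula fails for lattice nodes; see Remark~\ref{rem:lattice}.

\subsection*{Extremal metrics as barycenters}

If $f$ is orthogonal to $\cA$, then $\cB_k(f)$ is a Riemann sum for
$\Mrel(f^\vee)$. So the polyhedron
\[
\cD_k=\bigl\{f\in\cC(A_k):\ f\perp\cA,\ \cB_k(f)\le nV\bigr\}
\]
parametrizes the normalized test functions with bounded discrete
Donaldson--Futaki invariant.

\begin{thm}[typical test functions, \S\ref{sec:extremal}]\label{thm:extremal}
Let $P$ be Delzant. Almost surely the following hold.

\textup{(1)} Suppose $c_1(L)$ contains an extremal metric, and let $u_*$ be the
extremal symplectic potential orthogonal to $\cA$. For each $\eps>0$ there is
$\delta>0$ such that, for large $k$, $\cD_k$ is compact and
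\[
\mathrm{vol}\{f\in\cD_k:|f-u_*|_k\ge\eps\}\le e^{-\delta k^n}\,\mathrm{vol}\,\cD_k .
\]
If $b_k$ is the barycenter of $\cD_k$, then $b_k^\vee\to u_*$ locally uniformly
on $\intP$.

\textup{(2)} Suppose $c_1(L)$ contains no extremal metric. For each $R$ there is
$\delta>0$ such that, for large $k$,
\[
\mathrm{vol}\{f\in\cD_k:|f|_k\le R\}\le e^{-\delta k^n}\,\mathrm{vol}\,\cD_k ,
\]
where the right side may be infinite.
\end{thm}

Test functions were introduced to obstruct the extremal metric. By (1), when
the metric exists they also construct it.

\subsection*{The Calabi flow as a hydrodynamic limit}

Let $W_t(a)$, $a\in A_k$, be independent standard Brownian motions. Consider the
process $F_t\in\cC(A_k)$ given by
\begin{equation}\label{eq:SDE}
\mathrm dF_t(a)=\sqrt{2n}\dd W_t(a)-k\,\mathbf 1_{\partial P}(a)\dd t+\mathrm dL_t(a),
\end{equation}
where $L_t$ is the term of normal reflection at the boundary of the cone. The
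heights interact only through this reflection. The symbol $\E$ below is the
expectation over $W$. Functions in $L^2(P)$ are evaluated at nodes by local
averaging (\S\ref{sec:nodes}).

\begin{thm}[convergence to the Calabi flow, \S\ref{sec:flow}]\label{thm:flow}
Let $P$ be any lattice polytope. Almost surely the following holds. Let $u_t$ be
the weak Calabi flow from a convex $u_0\in L^2(P)$, and let $F_0\in\cC(A_k)$
satisfy $\|F_0-u_0\|_k\to0$. Then
\[
\lim_{k\to\infty}\ \sup_{t\ge0}\ \frac{\E\|F_t-u_t\|_k^2}{(1+t)^2}=0 .
\]
For fixed $k$, $F_t/t$ converges in mean square to a vector $\psi_k$ as
$t\to\infty$, and $\|\psi_k+\Theta_P\|_k\to0$. Moreover
\begin{equation}\label{eq:sqrt}
\|u_t+t\Theta_P\|_{L^2}^2\le\|u_0\|_{L^2}^2+2nVt .
\end{equation}
\end{thm}

Thus one polyhedral model follows the Calabi flow from its initial metric,
through any singular times, out to its asymptotic direction.

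\subsection*{Earlier work and scope}

The classical finite-dimensional approximations use Hermitian norms. These are
Donaldson's balanced metrics \cite{Don01} and the balancing flow, which by Fine
\cite{Fin10} approximates the Calabi flow while the latter is smooth. The idea
of obtaining canonical metrics from statistical mechanics is due to Berman
\cite{Ber17}, in the K\"ahler--Einstein case. The toric particle system of
Berman and \"Onnheim \cite{BO18} converges to a different flow, the Wasserstein
gradient flow of the K-energy.

The closest predecessor of Theorem~\ref{thm:entropy} is the large deviation
principle of Narayanan and Sheffield \cite{NS24} for hives, which are concave
functions on a triangular lattice. We follow their pattern of a surface tension
depending on the Hessian, and their use of Bronshtein's covering bound. Affine
invariance plays a similar role in B\'ar\'any's limit shape theorem
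\cite{Bar99}. Passing to the limit in reflected diffusions through a variational
inequality is the method of Ambrosio, Savar\'e and Zambotti \cite{ASZ09}.

Our results are confined to toric varieties. We obtain no rate in $k$ and do not
compute $c_n$. We do not decide whether $\Theta_P$ is piecewise affine, and we
prove no new regularity for the flow.

\subsection*{Organization}

Section~\ref{sec:prelim} collects compactness properties of convex functions on
$P$ and on $A_k$. Theorems~\ref{thm:entropy}, \ref{thm:extremal} and
\ref{thm:flow} are proved in Sections~\ref{sec:entropy}, \ref{sec:extremal} and
\ref{sec:flow}. The Appendix contains the elementary estimates for the Poisson
sample.

\section{Convex functions on random marked polytopes}\label{sec:prelim}

Having defined $A_k$, we translate the whole picture so that $0\in\intP$. Write
$d(x)$ for the distance to $\partial P$. Constants $C,c>0$ may change from line
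to line and never depend on $k$.

\subsection{Convex functions on the polytope}

Let $\cK$ be the set of integrable convex functions on $\intP$, with the
topology of locally uniform convergence. For $u\in\cK$ we set
\[
\cB(u)=\lim_{\theta\uparrow1}\int_{\partial P}u(\theta y)\dd\sigma(y)\in(-\infty,\infty].
\]
Call $u$ \emph{normalized} if $u\ge0=u(0)$. Such a function increases along rays
from $0$. We use the following standard facts; compare \cite[\S5]{Don02}.

(K1) We have $|u(x)|\le Cd(x)^{-n}\|u\|_{L^1}$. Hence
$\cK_R=\{\|u\|_{L^1}\le R\}$ is compact and metrizable. Also $\cB$ is lower
semicontinuous.

(K2) If $u$ is normalized, then
$\int_{P\setminus\theta P}u\le C(1-\theta)\cB(u)$ for $0\le\theta<1$. Hence a
normalized sequence with $\cB$ bounded has an $L^1$-convergent subsequence.

The distributional Hessian of $u$ is a positive semidefinite measure. We write
$D^2u$ for the density of its absolutely continuous part. By Alexandrov's
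theorem it gives a second order Taylor expansion almost everywhere. By (K1) we
have $\int d^{n+2}\Delta u<\infty$. So $\log^+\det D^2u$ is integrable, and
$\cH(u)\in[-\infty,\infty)$.

\begin{lem}\label{lem:approx}
If $u\in\cK$ and $\cH(u)>-\infty$, there are $v_j\in\cS$ with $v_j\to u$ in
$L^1$,
\[
\limsup\cB(v_j)\le\cB(u),\qquad\liminf\cH(v_j)\ge\cH(u).
\]
If $u\in L^2$, the convergence can be taken in $L^2$.
\end{lem}

\begin{proof}
We may assume $u$ is normalized. As $\theta\uparrow1$, the functions
$u^\theta(x)=u(\theta x)$ increase to $u$, and $\cH(u^\theta)\to\cH(u)$ by a
change of variables. Each $u^\theta$ is convex near $P$. For a mollifier
$\rho_\eps$, concavity of $\log\det$ gives
\[
\log\det D^2(u^\theta*\rho_\eps)\ge(\log\det D^2u^\theta)*\rho_\eps>-\infty
\]
near $P$. Let $\eps\to0$ and then $\theta\to1$.
\end{proof}

\subsection{Convex functions on the nodes}\label{sec:nodes}

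Triangulate $\partial P$ by lattice simplices and take their $k$-th
Freudenthal--Kuhn subdivisions. This shows that each $y\in\partial P$ is a convex
combination of boundary nodes within distance $C_0/k$. For $a\in A_k$ put
\[
r_a=\min\{k^{-1},\mathrm{dist}(a,A_k\setminus\{a\})\}.
\]

\begin{lem}[see the Appendix]\label{lem:sample}
Almost surely the following hold as $k\to\infty$.

\textup{(R1)} The cubes of the grid $k^{-2/3}\Z^n$ that meet $P$ contain
$(1+o(1))k^{n/3}$ points of $\Pi_k$ each, uniformly.

\textup{(R2)} For each rational $\theta\in(0,1)$, all large $k$ and all boundary
nodes $b$, the tube $\{sy:\theta\le s<1,\ y\in\partial P,\ |y-b|\le C_0/k\}$
contains at most $C(1-\theta)k$ nodes.

\textup{(R3)} $\sum_{a\in A_k}\log^2(kr_a)\le Ck^n$.
\end{lem}

From now on we assume (R1)--(R3) and take $k$ large.

Given $w\in L^2(P)$, extend it by zero and let $w(a)$ be its mean over the grid
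cube containing the node $a$. By (R1) this linear map $L^2(P)\to\R^{A_k}$ has
norm at most $1+o(1)$. On a continuous function it differs from restriction by
$o(1)$ in $\|\cdot\|_k$. By density, $\langle v,w\rangle_k\to\int_Pvw$ for all
$v,w\in L^2$. In Sections~\ref{sec:entropy} and \ref{sec:extremal} continuous
functions are simply restricted.

\begin{lem}\label{lem:compact}
\textup{(1)} If $f\in\cC(A_k)$ and $d(x)\ge k^{-1/2}$, then
$|f^\vee(x)|\le Cd(x)^{-n}|f|_k$. Also $\cB_k(f)\ge-C|f|_k$.

\textup{(2)} Let $f_k\in\cC(A_k)$ and $|f_k|_k\le R$. Then a subsequence of
$f_k^\vee$ converges to some $u\in\cK_R$. Along any such subsequence, and for
every $w\in L^2$,
\[
\liminf\cB_k(f_k)\ge\cB(u),\qquad\liminf\|f_k-w\|_k\ge\|u-w\|_{L^2}.
\]

\textup{(3)} If in addition $\cB_k(f_k)$ is bounded above, then
$|f_k-w|_k\to\|u-w\|_{L^1}$ and $\langle f_k,w\rangle_k\to\int_Puw$ for every
continuous $w$ on $P$.
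\end{lem}

\begin{proof}
(1) Put $d=d(x)$. Choose $n+1$ balls of radius $cd$ in $\intP$ such that any
choice of one point from each spans a simplex containing the ball $B(x,2cd)$. By
(R1), each ball of radius $cd$ in $\intP$ contains at least $c'(kd)^n$ nodes, so
it contains one where $|f|\le Cd^{-n}|f|_k$. This bounds $f^\vee$ from above on
$B(x,2cd)$. For such a node $a\in B(x,cd)$, the inequality
$f^\vee(x)\ge2f(a)-f^\vee(2a-x)$ gives the lower bound. It follows that a
supporting affine function $\alpha$ of $f^\vee$ at $0$ has
$\sup_P|\alpha|\le C|f|_k$, and $\cB_k(f)\ge\cB_k(\alpha)$.

(2) Compactness follows from (1). The statements about norms follow from Riemann
sums over compact subsets, first for continuous $w$. For the boundary term we
subtract $\alpha_k$, which converge along a subsequence, and so assume that
$f_k^\vee$ is normalized. Then $f_k(b)\ge f_k^\vee(\theta b)$, so
$\liminf\cB_k(f_k)\ge\int_{\partial P}u(\theta y)\dd\sigma$ for every
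$\theta<1$.

(3) Again assume $f_k^\vee$ is normalized. An interior node $a=sy$, with
$y\in\partial P$, satisfies
\[
f_k(a)\le f_k^\vee(y)\le\sum_{b\in A_k\cap\partial P,\ |b-y|\le C_0/k}f_k(b).
\]
By (R2),
$k^{-n}\sum_{a\notin\theta P}f_k(a)\le\bigl(C(1-\theta)+k^{-1}\bigr)\cB_k(f_k)$.
So no mass is lost at the boundary, and the claims follow from locally uniform
convergence.
\end{proof}

\section{The entropy of test functions}\label{sec:entropy}

\subsection{Convex functions near a paraboloid}

For a positive definite matrix $Q$ put $q(x)=\frac12x^{T}Qx$. For a finite set
$A\subset\R^n$ and $h>0$, define
\[
K(A,Q,h)=\bigl\{g|_A:\ g\text{ is convex on }\R^n,\ |g-q|\le h\bigr\}\subset\R^A .
\]
Let $Z(A,h)$ be the volume of $K(A,I,h)$, with $Z(\emptyset,h)=1$. Membership
can be expressed by the existence of supporting affine functions at the points
of $A$. It is therefore a semialgebraic condition, and $Z$ is measurable in $A$.

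\begin{lem}\label{lem:local}
Let $Q=I$.

\textup{(1)} $Z(A,h)$ is translation invariant, nondecreasing in $h$ and at most
$(2h)^{|A|}$. It is submultiplicative under disjoint unions.

\textup{(2)} Each $f\in K(A,I,h)$ has an extension $g$ as in the definition with
$g=q-h$ at distance more than $4\sqrt h$ from $A$. Hence $Z$ is multiplicative
for sets at mutual distance more than $4\sqrt h$.

\textup{(3)} Let $h\ge1$, $A'\subset A$, $0<\eta<1$ and
$0<s_a\le\min\{1,\mathrm{dist}(a,A\setminus\{a\})\}$. Then
\[
Z(A,h)\ge(1-\eta)^{|A'|}Z(A',h)\prod_{a\in A\setminus A'}\tfrac12\eta s_a^2 .
\]
\end{lem}

\begin{proof}
(1) A translation changes $q$ by an affine function, and a set lies in the
product of its projections.

(2) Let $\ell_a$ support some extension of $f$ at $a$. Then
$q-\ell_a=\frac12|x-p|^2+b$ with $b\ge-h$. So $\{\ell_a\ge q-h\}$ is a ball of
radius at most $2\sqrt h$, and it contains $a$. Take
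$g=\max\{q-h,\max_a\ell_a\}$. For several distant sets, take the maximum of
these extensions.

(3) Let $w$ vanish on $A'$ and satisfy $0\le w(a)\le s_a^2/2$ elsewhere. The
tangent plane of $q$ at $a$, raised by $w(a)$, lies below $q$ at the other
points of $A$ and below $q+h$ everywhere. Hence $q+w\in K(A,I,h)$. If $g$
extends an element of $K(A',I,h)$, then $(1-\eta)g+\eta(q+w)\in K(A,I,h)$ by
convexity. Now use Fubini's theorem.
\end{proof}

We also need Bronshtein's theorem \cite{Bro76}: the convex functions on the unit
cube that are bounded by $1$ and $1$-Lipschitz can be covered by
$\exp(C\eps^{-n/2})$ balls of radius $\eps$ in the sup norm. Let $D$ be a cube,
$2D$ its concentric double, $A\subset D$ a finite set, and $\alpha$ affine. By
rescaling, for all $M>0$ and $s\ge1$,
\begin{equation}\label{eq:Bron}
\mathrm{vol}\{g|_A:\ g\text{ convex},\ |g-\alpha|\le M\text{ on }2D\}
\le e^{Cs^n}(2Ms^{-2})^{|A|}.
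\end{equation}

\subsection{The constant \texorpdfstring{$c_n$}{c\_n}}

Let $\Pi$ be a Poisson process of unit intensity. Let $z(U,h)$ be the mean of
$\log Z(\Pi\cap U,h)$. For a parallelepiped $D$, let $\omega(D)$ be the least
distance between opposite facets.

Part (2) below is the key point. It says that allowing a small macroscopic
deviation from the paraboloid adds almost no entropy to a microscopic one.

\begin{prop}\label{prop:cn}
There is $c_n\in\R$ such that for every parallelepiped $D$:

\textup{(1)} $\lim_{h\to\infty}\lim_{k\to\infty}z(kD,h)/|kD|=c_n$.

\textup{(2)} If $\eps k^2\ge1$ and $\delta:=5\sqrt\eps/\omega(D)\le\frac12$, then
\[
z(kD,\eps k^2)/|kD|\le c_n+C\delta\log(1/\delta),\qquad C=C(n).
\]
\end{prop}

\begin{proof}
Let $h\ge1$. By Lemma~\ref{lem:local}(1), $z(\cdot,h)$ is translation invariant
and subadditive, and $z(U,h)\le|U|\log2h$. The logarithm of the distance from a
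given point to $\Pi$ is integrable. So Lemma~\ref{lem:local}(3) and the Mecke
formula give, for $U'\subset U$,
\begin{equation}\label{eq:fill}
z(U,h)\ge z(U',h)+|U'|\log(1-\eta)-|U\setminus U'|\bigl(C+\log(1/\eta)\bigr),
\end{equation}
with $C$ independent of $h$.

(1) Put $s(h)=\inf_{j\ge1}j^{-n}z([0,j)^n,h)$. It is finite, by (\ref{eq:fill})
with $U'=\emptyset$. Tiling by cubes of a fixed large size shows that
$\limsup k^{-n}z(kU,h)\le s(h)|U|$ for every Jordan measurable $U$. Enclose $D$
in a cube $U$ of integer side. Then
\[
s(h)|kU|\le z(kU,h)\le z(kD,h)+z(k(U\setminus D),h),
\]
and therefore $z(kD,h)/|kD|\to s(h)$. The function $s(h)$ is nondecreasing. It
is bounded above by (\ref{eq:Bron}), applied to a cube of side $j\ge\sqrt h$
with $M=Cj^2$ and $s=j$. Let $c_n$ be its limit.

(2) Put $h=\eps k^2$. Let $U$ be a parallelepiped made of $j^n$ translates of
$(1+\delta)kD$, and let $U'$ be the union of the concentric copies of $kD$.
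These copies are at mutual distance at least $5\sqrt h$, so
$z(U',h)=j^nz(kD,h)$ by Lemma~\ref{lem:local}(2). Apply (\ref{eq:fill}) with
$\eta=\delta$, divide by $|U'|$ and let $j\to\infty$. We get
\[
(1+\delta)^ns(h)\ge z(kD,h)/|kD|-C\delta\log(1/\delta).
\]
Since $s(h)\le c_n$, the claim follows.
\end{proof}

This is the constant in Theorem~\ref{thm:entropy}. We also write $m_k$ for the
corresponding product measure on $\R^A$, when $A\subset A_k$.

\begin{prop}[local entropy]\label{prop:local}
Almost surely the following hold for all rational $Q>0$, all coordinate cubes
$D\subset\intP$ with rational vertices and side $r$, and all small rational
$\eps>0$:
\begin{align}
\lim_{\mathbb N\ni h\to\infty}\lim_k\ T_k\log m_k\bigl(K(A_k\cap D,Q,hk^{-2})\bigr)
&=|D|\log\det Q,\label{eq:L}\\
\limsup_k\ T_k\log m_k\bigl(K(A_k\cap D,Q,\eps r^2)\bigr)
&\le|D|\bigl(\log\det Q+\gamma_Q(\eps)\bigr).\label{eq:U}
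\end{align}
Here $\gamma_Q(\eps)$ is independent of $D$, and it tends to $0$ with $\eps$,
locally uniformly in $Q$.
\end{prop}

\begin{proof}
Write $Q=\lambda G^{T}G$ with $\det G=1$, so that $n\log\lambda=\log\det Q$. The
process $\Pi=kG\,\Pi_k$ has unit intensity. The substitution $y=kGx$ gives
\[
m_k\bigl(K(A_k\cap D,Q,h')\bigr)
=(\lambda e^{-c_n})^{|A_k\cap D|}\,Z(\Pi\cap kGD,\ k^2h'/\lambda).
\]
We have $|A_k\cap D|=(1+o(1))k^n|D|$, and $\omega(GD)/r$ depends only on $Q$. So
Proposition~\ref{prop:cn} gives both claims if $\log Z$ is replaced by its mean.

It remains to bound the fluctuations of $\log Z(A,h)$, for $A=\Pi\cap kGD$ and
$1\le h\le Ck^2$. Add one point $x$ to $A$, and use Lemma~\ref{lem:local}(1) and
(3) with $\eta=1/(|A|+2)$. The change in $\log Z$ has absolute value at most
\[
C\log k+\log(|A|+2)+2\log^+\bigl(1/\mathrm{dist}(x,\Pi)\bigr).
\]
The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP18} bounds
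the variance by the integral over $x\in kGD$ of the mean square of this change.
The variance is thus $O(k^n\log^2k)$. Since $n\ge2$, Chebyshev's inequality and
the Borel--Cantelli lemma show that the fluctuation is almost surely $o(k^n)$.
Only countably many parameters are involved.
\end{proof}

The rest of the paper is deterministic in the nodes. We fix a sample satisfying
Lemma~\ref{lem:sample} and Proposition~\ref{prop:local}.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}\textup{(2)}]
Choose $\kappa>0$ with $D^2v\ge\kappa I$ on $P$, and fix a small $\eta>0$.
Choose finitely many disjoint closed rational cubes $D_j\subset\intP$, and
rational matrices with $0<Q_j<D^2v$ on $D_j$, such that
\[
\Bigl|P\setminus\bigcup D_j\Bigr|<\eta,\qquad\sum|D_j|\log\det Q_j>\cH(v)-\eta .
\]
Put $K_j=K(A_k\cap D_j,Q_j,hk^{-2})$. By (\ref{eq:L}) we can fix $h$ so that
$\lim_kT_k\sum_j\log m_k(K_j)>\cH(v)-\eta$.

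By Lemma~\ref{lem:local}(2) and a linear change of variables, each $f_j\in K_j$
has an extension $g_j$ equal to $q_j-hk^{-2}$ outside an $O(1/k)$-neighborhood
of $D_j$. Set
\[
g=v+\sum_j(g_j-q_j+hk^{-2}).
\]
Near $D_j$ this is $(v-q_j)+g_j$ plus a constant, and elsewhere it is $v$. So
$g$ is locally convex, hence convex, and $0\le g-v\le2hk^{-2}$. Its restriction
to $A'=A_k\cap\bigcup D_j$ runs through a translate of $\prod K_j$.

Let $w$ vanish on $A'$ and satisfy $0\le w(a)\le\kappa r_a^2/2$ at the other
nodes. As in Lemma~\ref{lem:local}(3), $v+w\in\cC(A_k)$. The functions
$(1-\eta)g+\eta(v+w)$ lie in $\cC(A_k)$ and within $Ck^{-2}$ of $v$. By Fubini's
theorem, the set in the statement has measure at least
\[
(1-\eta)^{|A'|}\prod_jm_k(K_j)\prod_{a\notin A'}\tfrac12e^{-c_n}\eta\kappa(kr_a)^2 .
\]
At most $2\eta k^n$ nodes lie outside $A'$. By (R3) and the Cauchy--Schwarz
inequality, $\sum_{a\notin A'}|\log kr_a|\le C\sqrt\eta\,k^n$. The lower limit is
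therefore at least $\cH(v)-C\sqrt\eta$, with $C$ independent of $\eta$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $u\in\cK$, $t>\cH(u)$ and $R>0$. There is an open neighborhood $\cU$ of $u$
in $\cK$ such that
\[
\limsup_kT_k\log m_k\{f\in\cC(A_k):\ f^\vee\in\cU,\ |f|_k\le R\}\le t .
\]
\end{prop}

\begin{proof}
By monotone convergence, choose $\kappa>0$ such that $\tilde u=u+\kappa|x|^2$
satisfies $\cH(\tilde u)<t$. Then $\log\det D^2\tilde u\in L^1(P)$. Put
$g=f^\vee+\kappa|x|^2$. The map $f\mapsto g|_{A_k}$ preserves $m_k$. We divide
the nodes into groups and bound the measure by the product of the measures of
the projections. By the \emph{contribution} of a group we mean
$\limsup T_k\log m_k$ of its projection.

Let $D$ be a cube of side $r\ge k^{-1/2}$ with $2D\subset\intP$, and let
$\Lambda\ge2$. By (R1) and (\ref{eq:Bron}) with $s=kr$,
\begin{equation}\label{eq:crude}
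T_k\log m_k\{g|_{A_k\cap D}:\ g\text{ convex},\ |g-\alpha|\le\Lambda r^2\text{ on }2D\}
\le Cr^n\log\Lambda .
\end{equation}

\textbf{Step 1}. Nodes near the boundary. Take a Whitney decomposition of
$\intP$ into dyadic cubes $D$, with $r\le d\le Cr$ on $2D$. If $r\ge k^{-1/2}$,
then $|g|\le Cr^{-n}$ on $2D$ by Lemma~\ref{lem:compact}(1). The cubes of a
given side $r$ have total volume $O(r)$. By (\ref{eq:crude}), those with
$k^{-1/2}\le r\le\delta$ contribute at most $C\delta\log(1/\delta)$. The smaller
cubes and $\partial P$ contain $O(k^{n-1/2})$ nodes, and $|g|\le Ck^n$ at each of
them. Their contribution is at most $0$.

\textbf{Step 2}. Good cubes. Subdivide the finitely many Whitney cubes of side
greater than $\delta$ into dyadic cubes of one small side $r$. Fix $\eta>0$.
Call such a cube $D$ \emph{good} if there are an affine $\alpha$, a rational
$Q>0$ and a rational $\eps<\lambda_{\min}(Q)/16$ for which (\ref{eq:U}) holds,
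such that
\[
|\tilde u-\alpha-q|\le\tfrac12\eps r^2\ \text{ on }2D,\qquad
\log\det Q+\gamma_Q(\eps)\le\eta+\frac1{|D|}\int_D\log\det D^2\tilde u .
\]
Let $x$ be a Lebesgue point of $\log\det D^2\tilde u$ at which Alexandrov's
expansion holds. Choose first $\eps$ small and then $Q$ close to
$D^2\tilde u(x)$. This shows that all small cubes containing $x$ are good. Hence
the total volume $\beta$ of the other cubes tends to $0$ with $r$.

Suppose $D$ is good and $|g-\tilde u|\le\frac12\eps r^2$ on $2D$. Put
$h=\eps r^2$. We claim that
\[
(g-\alpha)|_{A_k\cap D}\in K(A_k\cap D,Q,h).
\]
Let $\ell_a$ support $g-\alpha$ at a node $a\in D$. The quadratic $q-\ell_a$ is
at least $-h$ on $2D$, and at most $h$ at $a$. If its minimum point were outside
$2D$, then moving from $a$ towards it by a distance $r/2$ would lower the value
by at least $\lambda_{\min}(Q)r^2/8>2h$. This is impossible. So $\ell_a\le q+h$
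on $\R^n$, and $\max\{q-h,\max_a\ell_a\}$ is the required extension. By
(\ref{eq:U}), $D$ contributes at most $\int_D\log\det D^2\tilde u+\eta|D|$.

\textbf{Step 3}. The other cubes. Let $\alpha$ support $\tilde u$ at the center
of $D$, and let $B_D$ be the concentric ball of radius $2\sqrt n\,r$. The
nonnegative convex function $v=\tilde u-\alpha$ satisfies
$v\le\varrho\,\partial_\nu v$ on the concentric sphere of radius $\varrho$. So
subharmonicity and the divergence theorem give
$\sup_{2D}v\le Cr^{2-n}\Delta\tilde u(B_D)$. If $|g-\tilde u|\le r^2$ on $2D$,
then (\ref{eq:crude}) applies with
\[
\Lambda_D=2+Cr^{-n}\Delta\tilde u(B_D).
\]
For small $r$ the balls $B_D$ have bounded overlap and lie in a compact subset
of $\intP$ depending only on $\delta$. Thus $\sum r^n\Lambda_D\le C_\delta$. By
Jensen's inequality these cubes contribute at most
$C\beta\log(C_\delta/\beta)$.

\textbf{Step 4}. The finitely many conditions on $g-\tilde u=f^\vee-u$ in Steps
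2 and 3 hold on a neighborhood $\cU$. The total contribution is at most
\[
\int_{\text{good cubes}}\log\det D^2\tilde u+\eta V
+C\delta\log(1/\delta)+C\beta\log(C_\delta/\beta).
\]
This is less than $t$ if we take $\eta$ and $\delta$ small, and then $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}\textup{(1)}]
We first note that $\cH$ is upper semicontinuous on $\cK_R$; compare
\cite{ZZ08}. Given $u\in\cK_R$ and $t>\cH(u)$, take $\cU$ from
Proposition~\ref{prop:upper} with $R+1$ in place of $R$. Let $v\in\cS\cap\cU$
with $\|v\|_{L^1}<R+1$. By Lemma~\ref{lem:compact}, the set in
Theorem~\ref{thm:entropy}(2) lies in the set of the proposition for large $k$.
So $\cH(v)\le t$. By Lemma~\ref{lem:approx}, $\cH\le t$ on $\cU\cap\cK_R$.

The limit set $E$ is closed in some $\cK_R$, so it is compact, and $\cH$ attains
its maximum there. For $t>\max_E\cH$, cover $E$ by finitely many neighborhoods
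from Proposition~\ref{prop:upper}. By Lemma~\ref{lem:compact}(2), their union
contains $f^\vee$ for all $f\in E_k$ once $k$ is large.
\end{proof}

\begin{rem}[randomness is needed]\label{rem:lattice}
Take lattice nodes and $Q=\mathrm{diag}(\lambda,\lambda^{-1},1,\dots,1)$.
Consider convex functions uniformly close to $q$. Along a row of nodes parallel
to the first axis, the second differences are nonnegative with mean
$O(\lambda k^{-2})$. By the volume formula for a simplex, the entropy per node
is at most $\log\lambda+C$. This tends to $-\infty$ as $\lambda\to0$, although
$\det Q=1$.
\end{rem}

\section{Typical test functions and extremal metrics}\label{sec:extremal}

\subsection{Reduction to a variational problem}

Put
\[
\cD=\{u\in\cK:\ u\perp\cA,\ \cB(u)\le nV\},\qquad
h^*=\sup_{\cD}\cH\in(-\infty,\infty].
\]

\begin{prop}\label{prop:reduce}
Let $E_k\subset\cD_k$ be Borel sets on which $|\cdot|_k$ is uniformly bounded.
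Their limit set $E$ lies in $\cD$. If $E$ contains no maximizer of $\cH$ on
$\cD$, then $\mathrm{vol}\,E_k\le e^{-\delta k^n}\mathrm{vol}\,\cD_k$ for some
$\delta>0$ and all large $k$.
\end{prop}

\begin{proof}
The inclusion follows from Lemma~\ref{lem:compact}(2) and (3). For
$Y\subset\cA^\perp$, let $\hat Y=Y+\{\alpha\in\cA:\|\alpha\|_k\le1\}$. Then
$m_k(\hat Y)$ is $\mathrm{vol}\,Y$ times a factor independent of $Y$. By
Theorem~\ref{thm:entropy}(1),
\[
\limsup T_k\log m_k(\hat E_k)\le\max_E\cH<h^* .
\]
Now let $t<h^*$. Apply Lemma~\ref{lem:approx} to some $u\in\cD$ with $\cH(u)>t$.
Subtract from the approximants their projections to $\cA$, and multiply by a
number slightly less than $1$. We obtain $v\in\cS$ with $v\perp\cA$, $\cB(v)<nV$
and $\cH(v)>t$. For large $k$, every $f\in\cC(A_k)$ within $Ck^{-2}$ of $v$ lies
in $\hat\cD_k$. By Theorem~\ref{thm:entropy}(2),
$\liminf T_k\log m_k(\hat\cD_k)\ge h^*$.
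\end{proof}

Let $P$ be Delzant. We use two known results.

(D) If $u_0$ is a symplectic potential and $u\in\cK$, then
\begin{equation}\label{eq:Don}
\cB(u)-\int_PS(u_0)\,u\ \ge\ \int_{\intP}\sum u_0^{ij}\,u_{ij},
\end{equation}
where $(u_{ij})$ is the full Hessian measure. Equality holds if $u$ is
continuous on $P$ and smooth inside \cite[Lemma 3.3.5]{Don02}. The inequality
follows from this case by the dilation and mollification in
Lemma~\ref{lem:approx}.

(Y) Suppose there is $\lambda>0$ with $\Mrel(u)\ge\lambda\cB(u)$ for all
normalized continuous convex $u$. Then $c_1(L)$ contains an extremal metric.
This is the toric case of the existence theory of Chen--Cheng and He
\cite{CC21,He19}; see \cite{LLS23}. It is used only for part (2) of
Theorem~\ref{thm:extremal}.

\subsection{The case with an extremal metric}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}\textup{(1)}]
Since $S(u_*)$ is affine, the equality case of (\ref{eq:Don}) gives
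$\cB(u_*)=nV$. So $u_*\in\cD$. For $u\in\cD$, the inequality
$\log\det M\le\mathrm{tr}\,M-n$ and (\ref{eq:Don}) give
\[
\cH(u)-\cH(u_*)\le\int_P\bigl(\mathrm{tr}((D^2u_*)^{-1}D^2u)-n\bigr)
\le\cB(u)-nV\le0 .
\]
Equality forces the two Hessian measures to agree, and then $u=u_*$. Thus $u_*$
is the unique maximizer.

We claim that $|\cdot|_k$ is uniformly bounded on $\cD_k$ for large $k$. If not,
rescaling gives a subsequence $f_k\in\cC(A_k)\cap\cA^\perp$ with $|f_k|_k=1$ and
$\limsup\cB_k(f_k)\le0$. By Lemma~\ref{lem:compact}, it has a limit
$u\perp\cA$ with $\|u\|_{L^1}=1$ and $\cB(u)\le0$. By (\ref{eq:Don}), $u$ is
affine, hence zero. This is a contradiction.

Apply Proposition~\ref{prop:reduce} to $E_k=\{f\in\cD_k:|f-u_*|_k\ge\eps\}$. Its
limit set omits $u_*$, by Lemma~\ref{lem:compact}(3). This proves the volume
estimate. Together with the uniform bound it gives $|b_k-u_*|_k\to0$. Then
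$b_k^\vee\to u_*$ by Lemma~\ref{lem:compact}.
\end{proof}

\subsection{The case without an extremal metric}

We must exclude non-smooth maximizers. The point is that rounding a crease at
scale $\eps$ costs $O(\eps)$ and gains much more entropy.

\begin{lem}\label{lem:nosing}
If $w$ maximizes $\cH$ on $\cD$, then its Hessian measure is absolutely
continuous.
\end{lem}

\begin{proof}
Suppose the singular part charges an open ball $U\Subset\intP$. Take
$\chi\in C_c^\infty(\intP)$ equal to $1$ near $\overline U$, and an even
mollifier $\rho$. Put
\[
\Phi_z(x)=x+\eps\chi(x)z,\qquad
w_\eps=\int(w\circ\Phi_z)\,\rho(z)\dd z+C_1\eps|x|^2 .
\]
Since $w$ is locally Lipschitz, $|w_\eps-w|\le C\eps$. By the chain rule, which
extends to convex $w$ by approximation, the Hessian of $w\circ\Phi_z$ is a
positive semidefinite measure plus the term
$\eps(z\cdot\nabla w\circ\Phi_z)D^2\chi$. For large $C_1$ it follows that
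$w_\eps$ is convex and
\[
D^2w_\eps\ge H_\eps:=\int D\Phi_z^{T}\,(D^2w\circ\Phi_z)\,D\Phi_z\ \rho(z)\dd z .
\]
We have $\log\det D^2w\in L^1$ and $\det D\Phi_z=1+O(\eps)$. So Jensen's
inequality and a change of variables give
$\int_P\log\det H_\eps\ge\cH(w)-C\eps$.

On $U$ we have more: $D^2w_\eps\ge H_\eps+S_\eps$, where $H_\eps$ and $S_\eps$
are the mollifications of the absolutely continuous and singular parts. Let
$a_\eps$ and $s_\eps$ be their traces. Then
\[
\det(H_\eps+S_\eps)\ge(1+s_\eps/a_\eps)\det H_\eps .
\]
As $\eps\to0$, $a_\eps$ converges in $L^1(U)$, while $s_\eps\to0$ almost
everywhere and $\liminf\int_Us_\eps>0$. For fixed $\Lambda>1$ we get
$\int_U\min\{s_\eps,\Lambda a_\eps\}\to0$. Also $s_\eps\le C/\eps$, because $w$
is Lipschitz near $\overline U$. Hence
$|U\cap\{s_\eps>\Lambda a_\eps\}|\ge c\eps$ for small $\eps$, with $c$
independent of $\Lambda$. Therefore
\[
\cH(w_\eps)\ge\cH(w)+(c\log\Lambda-C)\eps .
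\]
Subtract from $w_\eps$ its projection to $\cA$ and multiply by $1-C\eps$. The
result lies in $\cD$, and $\cH$ has dropped by only $O(\eps)$. For large
$\Lambda$ this contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}\textup{(2)}]
By (Y) there are normalized $u_j$ with $\cB(u_j)=1$ and
$\limsup\Mrel(u_j)\le0$. By (K1) and (K2), a subsequence converges in $L^1$ to a
normalized $u$ with $\cB(u)\le1\le\int_P\ell_Pu$. Thus $u\ne0$, so $u$ is not
affine, and $\Mrel(u)\le0$. Subtracting its projection to $\cA$, we get a
non-affine convex $g\perp\cA$ with $\cB(g)\le0$.

Suppose $w$ maximizes $\cH$ on $\cD$. Then $w+g\in\cD$ and
$\cH(w+g)\ge\cH(w)$, so $w+g$ is a maximizer too. The equality of entropies
forces $D^2g=0$ almost everywhere. By Lemma~\ref{lem:nosing} applied to $w+g$,
the Hessian of $g$ has no singular part. So $g$ is affine, a contradiction.
Hence there is no maximizer, and Proposition~\ref{prop:reduce} applies to
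$E_k=\{f\in\cD_k:|f|_k\le R\}$.
\end{proof}

\section{Reflected Brownian motion and the Calabi flow}\label{sec:flow}

\subsection{The weak Calabi flow}\label{sec:weak}

Define $\cM$ on $L^2(P)$ by (\ref{eq:M}) for convex functions, and by $+\infty$
otherwise. It is convex. It is lower semicontinuous, by (K1) and the
semicontinuity of $\cH$ proved above. Its domain is dense in the cone of convex
$L^2$ functions.

By the theory of Brezis \cite{Bre73}, each convex $u_0\in L^2$ starts a unique
solution of $\dot u_t\in-\partial\cM(u_t)$, and the flow does not increase
distances. If $\cM(u_0)<\infty$, the flow is the limit as $\tau\to0$, uniformly
on bounded time intervals, of the scheme
\begin{equation}\label{eq:Euler}
u^0=u_0,\qquad g_j:=(u^j-u^{j+1})/\tau\in\partial\cM(u^{j+1}).
\end{equation}

Let $P$ be Delzant and $u$ a symplectic potential. Then (\ref{eq:Don}) and the
concavity of $\log\det$ give $\cM(v)\ge\cM(u)+\int_PS(u)(v-u)$ for all $v$. So
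$S(u)\in\partial\cM(u)$, and the smooth Calabi flow agrees with the weak flow
for as long as it exists.

\subsection{The free energy}

Let $\mu$ be a probability measure on $\cC(A_k)$ with finite second moment. Its
free energy is
\[
\cF_k(\mu)=T_k\int\log\frac{\mathrm d\mu}{\mathrm dm_k}\dd\mu+\int\cB_k\dd\mu ,
\]
or $+\infty$ if $\mu$ has no density.

\begin{prop}\label{prop:free}
\textup{(1)} If $\cM(u)<\infty$, there are compactly supported measures
$\nu_k^u$ with $\int\|f-u\|_k^2\dd\nu_k^u\to0$ and
$\limsup\cF_k(\nu_k^u)\le\cM(u)$.

\textup{(2)} If $g\in\partial\cM(u)$, then, uniformly in $\mu$,
\[
\cF_k(\mu)\ge\cM(u)+\int\Bigl(\langle g,f-u\rangle_k-\tfrac12\|f-u\|_k^2\Bigr)\dd\mu-o(1).
\]
\end{prop}

\begin{proof}
(1) For $v\in\cS$ and $t<\cH(v)$, the uniform measure on the set in
Theorem~\ref{thm:entropy}(2) has free energy at most $\cB(v)-t+o(1)$. Use
Lemma~\ref{lem:approx} and a diagonal argument.

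(2) Put $w=u+g$ and $\Phi_k(f)=\cB_k(f)+\frac12\|f-w\|_k^2$. The functional
$\cM+\frac12\|\cdot-w\|_{L^2}^2$ is minimized at $u$, with value
$I=\cM(u)+\frac12\|g\|_{L^2}^2$. We claim that
\begin{equation}\label{eq:Laplace}
\limsup_kT_k\log\int_{\cC(A_k)}e^{-\Phi_k/T_k}\dd m_k\le-I .
\end{equation}
By Lemma~\ref{lem:compact}(1), $\Phi_k\ge\frac14\|f\|_k^2-C$ on the cone. By
Lemma~\ref{lem:compact}(2), every limit $v$ of the sets $\{\Phi_k\le s\}$ has
$\cB(v)+\frac12\|v-w\|_{L^2}^2\le s$, hence $\cH(v)\le s-I$. So
Theorem~\ref{thm:entropy}(1) gives
\[
\limsup T_k\log m_k\{\Phi_k\le s\}\le s-I .
\]
Cutting a bounded range of values of $\Phi_k$ into short intervals, we get
(\ref{eq:Laplace}) for the integral over $\{\Phi_k\le s_0\}$, for any $s_0$. For
the tail, the homogeneity of the cone and Theorem~\ref{thm:entropy}(1) give
\[
m_k\{\Phi_k\le s\}\le(C\sqrt s)^{|A_k|}\,m_k\{f\in\cC(A_k):\|f\|_k\le1\}\le s^{C/T_k}
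\]
for $s\ge2$. So the tail is negligible when $s_0$ is large. This proves
(\ref{eq:Laplace}).

By the Gibbs variational inequality and (\ref{eq:Laplace}),
\[
\cF_k(\mu)+\tfrac12\int\|f-u-g\|_k^2\dd\mu\ge I-o(1).
\]
Expanding the square gives (2).
\end{proof}

\subsection{Estimates for the process}

Equation (\ref{eq:SDE}) has a unique strong solution \cite{Tan79}. Normal
reflection means that $\langle F_t-g_t,\mathrm dL_t\rangle_k\le0$ for every
continuous path $g_t$ in the cone. In particular, the distance between two
solutions driven by the same Brownian motions does not increase.

For the inner product $\langle\cdot,\cdot\rangle_k$, the drift in (\ref{eq:SDE})
is $-\nabla\cB_k$ and the second order part of the generator is $T_k\Delta$. Let
$\mu_t$ be the law of $F_t$, with $\mu_0$ compactly supported. Let $\mathsf W$ be
the quadratic Wasserstein distance for $\|\cdot\|_k$. Then for $0\le s<t$ and
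every $\nu$ with $\cF_k(\nu)<\infty$,
\begin{equation}\label{eq:EVI}
\tfrac12\mathsf W^2(\mu_t,\nu)-\tfrac12\mathsf W^2(\mu_s,\nu)
\le(t-s)\bigl(\cF_k(\nu)-\cF_k(\mu_t)\bigr).
\end{equation}
To see this, replace the reflection by the convex penalty potential
$\mathrm{dist}(\cdot,\cC(A_k))^2/\eps$. Then (\ref{eq:EVI}), with the penalty
added to $\cF_k$, is the integrated evolution variational inequality for the
Fokker--Planck equation \cite[\S\S11.1--11.2]{AGS08}. The penalty is nonnegative
and vanishes on the support of $\nu$. As $\eps\to0$, the penalized process
converges to $F_t$ in mean square \cite{Slo13}, and entropy is lower
semicontinuous for $\mathsf W$. This gives (\ref{eq:EVI}); see also
\cite{ASZ09}.

Let $\psi_k$ be the minimizer of $\Psi_k=\cB_k+\frac12\|\cdot\|_k^2$ on
$\cC(A_k)$. The second assertion below uses the $\Gamma$-convergence argument of
\cite[\S5]{LSY26}. It is simpler here because $\cB_k$ is a sum over boundary
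nodes.

\begin{lem}\label{lem:ray}
We have
\begin{equation}\label{eq:ray}
\E\|F_t-t\psi_k\|_k^2\le\E\|F_0\|_k^2+2nk^{-n}|A_k|\,t ,
\end{equation}
and $\|\psi_k+\Theta_P\|_k\to0$.
\end{lem}

\begin{proof}
By minimality, $\cB_k(f)+\langle\psi_k,f\rangle_k\ge0$ on the cone, with
equality at $\psi_k$. By It\^o's formula, the drift of $\|F_t-t\psi_k\|_k^2$ is
therefore
\[
-2\bigl(\cB_k(F_t)+\langle\psi_k,F_t\rangle_k\bigr)\dd t
+2\langle F_t-t\psi_k,\mathrm dL_t\rangle_k+2nk^{-n}|A_k|\dd t .
\]
The first two terms are nonpositive. This proves (\ref{eq:ray}).

Since $\Psi_k(\psi_k)\le0$, the norms $\|\psi_k\|_k$ are bounded, by
Lemma~\ref{lem:compact}(1). By Lemma~\ref{lem:compact}(2),
$\liminf\Psi_k(\psi_k)\ge\min\Psi=\Psi(-\Theta_P)$. Let $v_k$ be the restriction
to $A_k$ of the continuous convex function $-\Theta_P$. Then
$\Psi_k(v_k)\to\Psi(-\Theta_P)$, and strong convexity gives
\[
\tfrac12\|v_k-\psi_k\|_k^2\le\Psi_k(v_k)-\Psi_k(\psi_k)\to0 .\qedhere
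\]
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
We first show that for each $t_0$,
\begin{equation}\label{eq:finite}
\sup_{t\le t_0}\E\|F_t-u_t\|_k^2\to0 .
\end{equation}

\textbf{Step 1}. A priori bounds. Both evolutions are contractions, and the
domain of $\cM$ is dense. So it suffices to treat the case where
$\cM(u_0)<\infty$ and $F_0$ is random with law $\nu_k^{u_0}$, independent of
$W$. Fix a small $\tau$ and consider the scheme (\ref{eq:Euler}) for
$j\tau\le t_0+1$. Below, $C$ is independent of $\tau$ and $k$, and $o(1)$ refers
to $k\to\infty$ with $\tau$ fixed.

By convexity, $\tau\|g_j\|_{L^2}^2\le\cM(u^j)-\cM(u^{j+1})$. The $u^j$ are
bounded, and $\cM$ is bounded below on bounded sets. Hence
\begin{equation}\label{eq:gsum}
\tau\sum_j\|g_j\|_{L^2}^2\le C .
\end{equation}
By (\ref{eq:ray}), the second moments of $\mu_t$ are bounded on this time
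interval. Proposition~\ref{prop:free}(2), for any one pair $(u,g)$, then gives
$\cF_k(\mu_t)\ge-C$. Also $\cF_k(\mu_0)\le C$. Taking $\nu=\mu_s$ in
(\ref{eq:EVI}) shows that $\cF_k(\mu_t)$ is nonincreasing, and that
\begin{equation}\label{eq:Wsum}
\sum_j\mathsf W_j^2\le C\tau,\qquad\mathsf W^2(\mu_s,\mu_t)\le C|t-s|,
\end{equation}
where $\mathsf W_j=\mathsf W(\mu_{j\tau},\mu_{(j+1)\tau})$.

\textbf{Step 2}. Comparison with the scheme. Write $F^j=F_{j\tau}$ and
$e_j=\frac12\E\|F^j-u^j\|_k^2$. Apply (\ref{eq:EVI}) on $[j\tau,(j+1)\tau]$ with
$\nu=\nu_k^{u^{j+1}}$. By Proposition~\ref{prop:free}(1) and the moment bound,
\[
e_{j+1}\le\tfrac12\E\|F^j-u^{j+1}\|_k^2
+\tau\bigl(\cM(u^{j+1})-\cF_k(\mu_{(j+1)\tau})\bigr)+o(1).
\]
The first term on the right equals
\[
e_j+\tau\E\langle g_j,F^j-u^j\rangle_k+\tfrac12\tau^2\|g_j\|_k^2 .
\]
By Proposition~\ref{prop:free}(2), the second is at most
\[
-\tau\E\langle g_j,F^{j+1}-u^{j+1}\rangle_k+\tau e_{j+1}+o(1).
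\]
Since $u^j-u^{j+1}=\tau g_j$, the two linear terms add up to
\[
\tau\langle g_j,\E F^j-\E F^{j+1}\rangle_k-\tau^2\|g_j\|_k^2 .
\]
The distance between the two means is at most $\mathsf W_j$. Therefore
\[
(1-\tau)e_{j+1}\le e_j+\tau\|g_j\|_k\mathsf W_j+o(1).
\]
By (\ref{eq:gsum}), (\ref{eq:Wsum}) and the Cauchy--Schwarz inequality,
$\tau\sum\|g_j\|_k\mathsf W_j\le C\tau$. Since $e_0\to0$, Gronwall's inequality
gives $\limsup_k\max_je_j\le C\tau$. The second bound in (\ref{eq:Wsum}) covers
the times between grid points. Letting $\tau\to0$ proves (\ref{eq:finite}).

\textbf{Step 3}. Large times. Return to the initial data of the theorem. By
(\ref{eq:ray}), $F_t/t\to\psi_k$ in mean square as $t\to\infty$. Let
$k\to\infty$ in (\ref{eq:ray}) with $t$ fixed. By (\ref{eq:finite}) and
Lemma~\ref{lem:ray}, this gives (\ref{eq:sqrt}). Finally write
\[
F_t-u_t=(F_t-t\psi_k)+t(\psi_k+\Theta_P)-(u_t+t\Theta_P).
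\]
Then (\ref{eq:ray}) and (\ref{eq:sqrt}) give
\[
\sup_{t\ge t_0}\frac{\E\|F_t-u_t\|_k^2}{(1+t)^2}
\le\frac C{1+t_0}+3\|\psi_k+\Theta_P\|_k^2 ,
\]
with $C$ independent of $t_0$. Let $k\to\infty$ and then $t_0\to\infty$.
Together with (\ref{eq:finite}) this completes the proof.
\end{proof}

\appendix

\section{Regularity of the Poisson sample}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
In (R1) and (R2) there are polynomially many regions. The number of points in
each is a Poisson variable, with mean $k^{n/3}$ in (R1) and mean at most
$C(1-\theta)k$ in (R2). By Chernoff's bound, the probability of failure decays
faster than any power of $k$, after enlarging $C$. The Borel--Cantelli lemma
applies.

For (R3), define $r_a'$ in the same way as $r_a$, with $\Pi_k$ in place of
$A_k$. Sum $\log^2(kr_a')$ over the points of $\Pi_k$ in a cube of the grid
$k^{-1}\Z^n$. The law of this sum depends neither on the cube nor on $k$. It has
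finite variance, because all powers of $\log|x|$ are locally integrable. The
sums for different cubes have finite range of dependence. By Chebyshev's
inequality, the total over $P$ exceeds $Ck^n$ with probability $O(k^{-n})$.

We have $r_a=r_a'$ unless $a$ is within $1/k$ of $\partial P$. By (R1) there are
$O(k^{n-2/3})$ such nodes. The expected number of pairs of nodes at distance
less than $k^{-3}$ is $O(k^{-n})$. If there is no such pair, then the nodes near
$\partial P$ contribute $O(k^{n-2/3}\log^2k)$. Since $n\ge2$, all the
exceptional probabilities are summable.
\end{proof}

\end{document}
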